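# Energy transfer and chaos of fast quasiparticles in trapped Bose condensates

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the classical motion of Bogoliubov quasiparticles in a symmetry plane of an anisotropic parabolic trap, at energies $E$ far above the chemical potential $\mu$. For a Thomas–Fermi condensate and almost every anisotropy we prove a sharp threshold. Tori confine the motion if one of the two oscillator energies is below $\mu$. Above this threshold there are trajectories that carry almost all the energy from one axis to the other within $O((E/\mu)^5)$ trap periods, and do so in any prescribed sequence. For every irrational frequency ratio the topological entropy is at least of order $(\mu/E)^2$. These results survive a sufficiently thin boundary layer, whereas a layer of fixed thickness restores confining tori as $E\to\infty$.

## I. Introduction

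Many properties of a dilute Bose condensate are governed by its Bogoliubov quasiparticles [1]. In the parabolic traps used since the first experiments [2], a quasiparticle of short wavelength moves like a classical particle, pulled inward by the trap and pushed outward by the condensate. This motion is integrable in an isotropic trap [3]. In anisotropic traps simulations show a mixed phase space, which at $E\gg\mu$ was described as nearly regular, with thin chaotic layers confined by tori [4].

Fliesser and Graham [5] examined this regime for vanishing axial angular momentum. From Chirikov's overlap criterion [6] and from simulations they concluded that the kink of the Thomas–Fermi density breaks all tori except those near the two axial periodic orbits, however large the energy. They also found that smoothing the surface brings tori back. To our knowledge these conclusions have remained heuristic. They leave open whether the chaos can move an appreciable part of the energy between the axes, and how fast.

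For twist maps such questions are treated by converse KAM criteria [7], Mather's connecting orbits [8] and related entropy bounds [9]; a recent application is Ref. [10]. These results do not apply directly here. The harmonic trap has no twist, the twist produced by the condensate is as weak as the perturbation and vanishes on most returns, and the return map has an unbounded derivative. Similar grazing singularities occur in impact systems, where Pnueli and Rom-Kedar [11] bounded the width of a narrow singular band and observed connecting orbits in it numerically.

Here we prove the break-up of the tori, locate its threshold, and obtain power-law bounds on the transfer time and the entropy. The mechanism is that a curve of initial conditions is folded wherever it crosses the grazing trajectories in a suitable direction. Discarding one side of each fold moves the curve up or down by a definite area. The idea of iterating and trimming graphs without upward jumps is taken from Katznelson and Ornstein [12]; see also Bernard [13]. All properties of this construction that we need are derived below.

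## II. Equations of motion

For vanishing axial angular momentum the motion lies in a plane containing the trap axis. Let $x_1,x_2$ be its principal coordinates, $\omega_1<\omega_2$ the trap frequencies, and $\gamma=\omega_1/\omega_2$. A symmetry plane of a triaxial trap may be used equally well. We measure energies in units of $\mu$ and put
$$X_j=\omega_jx_j\sqrt{m/2\mu},\qquad P_j=p_j/\sqrt{2m\mu},\qquad n=1-|X|^2 .$$
If $f(n)$ is the mean-field energy of the condensate, the Bogoliubov Hamiltonian [4,5] is
$$H=\big[(|P|^2-n+2f)^2-f^2\big]^{1/2}.\tag{2.1}$$
The Thomas–Fermi profile is $f=\max(n,0)$, which we label $\sigma=0$. A boundary layer of relative thickness $0<\sigma<1$ is modelled by any smooth $f$ with
$$f=0\ \ (n\le-\sigma),\qquad f=n\ \ (n\ge\sigma),\qquad 0\le f''\le1/\sigma .\tag{2.2}$$

The shell $H=E$ coincides with
$$|P|^2+|X|^2+W(n)=\Lambda\equiv E+1,\qquad W=2f+E-\sqrt{E^2+f^2}.\tag{2.3}$$
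Using the left side as Hamiltonian only rescales time by a factor $1+O(E^{-2})$. We introduce oscillator energies and angles by $X_j=\sqrt{e_j}\sin\theta_j$, $P_j=\sqrt{e_j}\cos\theta_j$. Then
$$\dot\theta_j=\omega_j(1-W'\sin^2\theta_j),\qquad \dot e_j=\omega_jW'e_j\sin2\theta_j,\tag{2.4}$$
with
$$W'=2f'\,[1+O(1/E)],\qquad W''=2f''\,[1+O(1/E)]+O(f'/E).\tag{2.5}$$
For $n\ge-1$ one finds
$$\ddot n=-2(\omega_1^2e_1+\omega_2^2e_2)+O(1).\tag{2.6}$$
At large $E$ a trajectory therefore either crosses the surface $n=0$ transversally or touches it from outside at an isolated instant. Hence for $\sigma=0$ the trajectories are unique and continuous in their initial data. On finite time intervals they are the limits of those with $\sigma\to0$.

By the reflection symmetries we may take both angles modulo $\pi$. Let $F$ be the return map to the turning points $\theta_2=-\pi/2$. For $e_2>1+\sigma$ this section lies outside the condensate, so $e_1+e_2=\Lambda$ on it. We describe the distribution of the energy by
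$$u=\frac{e_1-e_2}{\sqrt{\Lambda e_1e_2}}=\frac1{\sqrt{e_2}}-\frac1{\sqrt{e_1}}+O(E^{-1/2}).\tag{2.7}$$
As $E\to\infty$, the values $u=-1$ and $u=1$ correspond to $e_1=1$ and $e_2=1$.

For the global result we require that the denominators $q_k$ of the continued fraction of $\gamma$ satisfy
$$q_{k+1}/q_k^3\to0 .\tag{2.8}$$
This holds for almost every $\gamma$. It holds for every quadratic irrational, including the value $\gamma=1/\sqrt8$ of Refs. [2,5].

**Theorem 1.** *Let $\gamma$ be irrational and $0<\delta<1/4$. There are positive constants $c,C,E_0$, depending only on $\omega_1,\omega_2,\delta$, such that the following holds for $E\ge E_0$. Assume either*

*(a) $\mathcal I=[\delta,1-\delta]$ or $\mathcal I=[-1+\delta,-\delta]$, with $0\le\sigma\le c/E$ and an integer $N\ge CE^2$; or*

*(b) condition (2.8) and $\mathcal I=[-1+\delta,1-\delta]$, with $0\le\sigma\le c/E^2$ and an integer $N\ge CE^5$.*

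*Then for every sequence $(u_k)_{k\in\mathbb Z}$ in $\mathcal I$ there is an orbit $(z_i)$ of $F$ with*
$$|u(z_{kN})-u_k|\le\delta/4\quad\text{for all }k .$$
*For $\sigma\le c/E$ the topological entropy of the flow on the energy shell is at least $c/E^2$.*

**Theorem 2.** *Let $\gamma$ be irrational, $j\in\{1,2\}$ and $0<J_1<J_2$. Assume either (a) $J_2<1$ and $0\le\sigma\le1/E$, or (b) that $\sigma>0$ and $f$ are fixed. Then for all large $E$ there is an invariant torus in $J_1<e_j<J_2$ that prevents any trajectory from passing between $e_j\le J_1$ and $e_j\ge J_2$.*

## III. Perturbation theory for large energy

In this section and the next we take $0<\sigma\le1/E$, so that $F$ is smooth. The case $\sigma=0$ follows at the end of Sec. IV. We work in the open annulus $\mathcal A$ of the section where $u$ is within $\delta/2$ of $\mathcal I$. There $e_1,e_2\ge1+\delta$ for large $E$.

All constants are uniform in $\mathcal A$ and in $f$, and $o(1)$ refers to $E\to\infty$. The auxiliary constants $\varepsilon,\eta,d_0,1/M$ are chosen small in this order, before $c$ and $E_0$.

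*The passage map.* In the $(\theta_1,\theta_2)$-plane the region $n>-\sigma$ consists of disjoint ovals around the points of $\pi\mathbb Z^2$. On the central oval, the angle of the oscillator with the larger energy is $O(E^{-1/2})$, and the other angle is at most $\pi/2-c$ in modulus.

The phase $\theta=\theta_1-\gamma\theta_2$ is constant in free motion. Since $\gamma<1$, it obeys $|\theta|\le\pi/2-c$ on that oval, and by (2.4) a passage changes it by $o(1)$. So at most one oval is met between two returns. In the coordinates $(\theta,J)$, with $J=e_1$, the map $F$ is thus a passage map $K$ followed by the rotation $\theta\to\theta+\pi\gamma$. Being a Hamiltonian return map, it preserves $\oint J\,d\theta$.

Choose a reference level $J_0$ and set
$$c_1=J_0/\Lambda,\qquad c_2=1-c_1,\qquad \ell=c_1c_2\Lambda,\qquad\kappa=(\Lambda\ell)^{-1/2}.$$
Note that $\ell$ is comparable to the smaller oscillator energy. We use the scaled variables
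$$x=\frac{\sqrt\ell\,\theta}{\omega_1},\qquad y=\frac{c_2e_1-c_1e_2}{\ell},\qquad \tau=\sqrt\Lambda\Big(\frac{c_1\theta_1}{\omega_1}+\frac{c_2\theta_2}{\omega_2}\Big).\tag{3.1}$$
Outside the condensate $y=(J-J_0)/\ell$. Only values $y=o(1)$ will be needed.

With $V=\Lambda-e_1-e_2$, the form $\sum e_jd\theta_j/\omega_j$ equals $\sqrt\ell\,(y\,dx-\kappa V d\tau)$ up to an exact term. Hence, writing $z=(x,y)$ and $\mathsf J(a,b)=(b,-a)$,
$$\frac{dz}{d\tau}=\kappa\,\mathsf J\nabla V,\qquad V=W(n),\qquad n=n_0+rV .\tag{3.2}$$
Here, with $A_j=\sqrt{c_j\Lambda}$,
$$n_0=1-(1+c_2y)\,\Xi_1^2-(1-c_1y)\,\Xi_2^2,\qquad r=(\Xi_1^2+\Xi_2^2)/\Lambda,$$
$$\Xi_1=A_1\sin\frac{\omega_1(\sqrt{c_1}\,\tau+\sqrt{c_2}\,x)}{A_1},\qquad \Xi_2=A_2\sin\frac{\omega_2(\sqrt{c_2}\,\tau-\sqrt{c_1}\,x)}{A_2}.\tag{3.3}$$
The central oval lies in a bounded range of $(x,\tau)$. The $\Xi_j$ depend smoothly on the parameters $\sqrt{c_j}$ and $A_j^{-2}$, which range over a compact set. Moreover $r=O(1/E)$ together with its derivatives, and $d\tau/dt=\sqrt\Lambda\,(1-rW')$.

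Integrating (3.2) over the passage gives, uniformly,
$$K(z)=z+\kappa\,\mathsf J\nabla h(z)+o(\kappa),\qquad h=\int2\max(n_0,0)\,d\tau .\tag{3.4}$$

*The window.* Let $D(x,y)=\max_\tau n_0$ be the depth to which the free trajectory would penetrate. We call $\{D>0\}$ the window. Every sequence with $E\to\infty$ has a subsequence along which $D$ converges smoothly to one of the functions
$$1-(1+y)A_1^2\sin^2\frac{\omega_1x}{A_1},\qquad 1-\frac{x^2}{R(y)},\qquad 1-(1-y)A_2^2\sin^2\frac{\omega_2x}{A_2},\tag{3.5}$$
where
$$R(y)=\frac{c_2}{\omega_1^2(1+c_2y)}+\frac{c_1}{\omega_2^2(1-c_1y)} .$$
The first form arises if $A_1$ stays bounded, the third if $A_2$ does, and the second otherwise.

Since $A_j^2\ge1+\delta$, the window is an interval in $x$ with $|D_x|\ge c$ at both edges. Because $R'(0)=c_1^2/\omega_2^2-c_2^2/\omega_1^2$, it narrows with increasing $y$ for $c_1<c_*=\omega_2/(\omega_1+\omega_2)$ and widens for $c_1>c_*$.

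We shall need an edge of finite positive slope $dy/dx$, but at $c_*$ both edges are vertical. We therefore replace $\theta$ once and for all by $\theta+\beta(J)$, where
$$\beta'(J)=\varepsilon\,\omega_1\,\ell^{-3/2}\chi(J/\Lambda).$$
Here $\ell$ is evaluated at $J$, and $0\le\chi\le1$ is smooth, compactly supported in $(0,1)$, and equal to $1$ near $c_*$. This *tilt* preserves $\oint J\,d\theta$, commutes with the rotation, and has size $O(E^{-1/2})$.

In scaled variables the tilt replaces $x$ by $x+b(y)$, where $b(0)=0$, $b'(0)=\varepsilon\chi(c_1)$, and all derivatives of $b$ are $O(\varepsilon)$. From now on $n_0,r,D,h$ are expressed in the tilted variables. By (3.5) there is $m_0>0$ such that the slope $dy/dx$ lies between two positive constants on

- the left edge, at all levels $c_1\le c_*+m_0$;
- the right edge, at all levels $c_1\ge c_*-m_0$.

We call these two arcs the *rising edges*.

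The function $h$ is a smooth multiple of $\max(D,0)^{3/2}$. Its gradient vanishes at the edges, and its second derivatives are $O(D^{-1/2})$, hence integrable. Therefore
$$\int h_x\,dx=\int h_{xx}\,dx=\int h_{xy}\,dx=0,\qquad\int h_{yy}\,dx\ge c .\tag{3.6}$$
For the last inequality, note that the tilt does not change $\int h\,dx$. Without the tilt $n_0$ is affine in $y$, so the integral equals $2\iint\delta(n_0)(\partial_yn_0)^2dx\,d\tau$. In none of the limiting cases does $\partial_yn_0=c_1\Xi_2^2-c_2\Xi_1^2$ vanish identically on $n_0=0$.

*The linearized passage.* Near the edges the derivative $dK$ is not close to the identity, so (3.4) cannot simply be differentiated. Implicit differentiation of (3.2) gives
$$\operatorname{Hess}V=\rho\,\zeta\otimes\zeta+B,\qquad \zeta=\nabla n_0+V\nabla r,\qquad\rho=\frac{W''}{(1-rW')^3},\tag{3.7}$$
with $B=W'\operatorname{Hess}n_0+O(f'/E)$. Without the tilt $n_0$ is affine in $y$ and $r$ is independent of $y$, so $B_{yy}=0$ exactly. With the tilt, $B_{yy}=O(\varepsilon f')$. The vector $\zeta$ is bounded and Lipschitz along the trajectory.

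For $|\nu|\le\sigma$ consider the *chord* $\{\tau:n>\nu\}=(\tau_-,\tau_+)$, of length $L_\nu$. With $a=c_1\omega_1^2+c_2\omega_2^2$, Eq. (2.6) gives
$$L_\nu=2\sqrt{(n_{\max}-\nu)/a}\;[1+o(1)],\tag{3.8}$$
and $|dn/d\tau|$ at both ends is comparable to $L_\nu$. For any $\varphi\ge0$ we consequently have
$$\int f''\varphi\,d\tau\asymp\int d\nu\,f''(\nu)\frac{\varphi(\tau_-)+\varphi(\tau_+)}{L_\nu},\qquad \int f'\varphi\,d\tau=\int d\nu\,f''(\nu)\int_{\tau_-}^{\tau_+}\varphi\,d\tau .\tag{3.9}$$
The $\nu$-integrals run over nonempty chords, and $\asymp$ means equality up to bounded factors.

Put $L=L_{-\sigma}$ and $T=\int f'd\tau\le L$. Then
$$L\int|\rho|\,d\tau\le C .\tag{3.10}$$
Indeed, if $n_{\max}\ge2\sigma$, all the $L_\nu$ are comparable. Otherwise $L\le C\sqrt\sigma$, while $f''\le1/\sigma$ gives $\int f''d\tau\le C/\sqrt\sigma$.

Let $\Phi_\tau=1+O(\kappa T)$ be the linear flow generated by $\kappa\mathsf JB$, let $\Phi$ be its final value, and put $\zeta_*=\Phi_\tau^{\mathsf T}\zeta$. For a solution $v(\tau)$ of the variational equation that starts from a unit vector $v$, set $w=\zeta\cdot v(\tau)$. Variation of constants gives
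$$dK\,v=\Phi\Big(v+\kappa\int\rho\,w\,\mathsf J\zeta_*\,d\tau\Big),$$
$$w(\tau)=\zeta_*(\tau)\cdot v+\kappa\int^\tau\zeta_*(\tau)\cdot\mathsf J\zeta_*(\tau')\,\rho(\tau')\,w(\tau')\,d\tau' .\tag{3.11}$$
The kernel $\zeta_*(\tau)\cdot\mathsf J\zeta_*(\tau')$ vanishes on the diagonal, so it is $O(L)$. By (3.10) the integral operator has norm $O(\kappa)$ with respect to $\|w\|^2=\int|\rho|w^2d\tau$.

Replacing $\Phi_\tau$ by the identity changes $\zeta_*\cdot v$ by $O(\kappa T)$, which has squared norm $O(\kappa^2T)$ by (3.10). With $v\times v'=v_xv'_y-v_yv'_x$ we obtain
$$-\,v\times dK\,v=\kappa\int\big[\rho\,(\zeta\cdot v)^2+B(v,v)\big]d\tau+O(\kappa^2)\big(\|\zeta\cdot v\|^2+T\big).\tag{3.12}$$
If $B(v,v)=0$ along the whole passage, then $\Phi_\tau v$ stays parallel to $v$, and the term $T$ in the error is absent.

Two consequences will be used. First,
$$v\times dK\,v>0\quad\Longrightarrow\quad|dK\,v-v|\le C\kappa .\tag{3.13}$$
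To see this, note that the negative part of $\rho$ is $O(f'/E)$. Thus (3.12) forces $\|\zeta\cdot v\|^2\le CT$, and (3.10) with the Cauchy–Schwarz inequality bounds the first integral in (3.11).

Second, where $D\ge d_0>0$ the crossings are uniformly transversal and $\int|\rho|d\tau$ is bounded. There
$$dK=1+\kappa\,\mathsf J\operatorname{Hess}h+o(\kappa).\tag{3.14}$$

*The sign of the twist.* We now show that, exactly and everywhere in $\mathcal A$,
$$\partial\theta'/\partial J\ge0,\qquad(\theta',J')=F(\theta,J).\tag{3.15}$$
This is (3.12) for $v=(0,1)$. The difficulty is that the Bogoliubov correction makes $\rho$ negative in the interior of the condensate.

Put $\xi_j=\sqrt\Lambda\sin\theta_j$, $\Delta=\xi_2^2-\xi_1^2$ and $g=\zeta_y=c_1c_2\Delta-b'\zeta_x$. We claim that on every chord
$$\max|g|+c_1c_2L_\nu\le C\big(|g(\tau_-)|+|g(\tau_+)|\big).\tag{3.16}$$
The $\xi_j$ have bounded $\tau$-derivatives, and $e_1\xi_1^2+e_2\xi_2^2\le(1+\sigma)\Lambda$. So the smaller of them is bounded. Suppose the other exceeds a large constant somewhere on the chord. Then the level lies outside the support of the tilt, $|\Delta|\ge1$, and $\Delta$ varies by a bounded factor. This gives (3.16).

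Otherwise both $\xi_j$ are bounded, $d\xi_j/d\tau=\omega_j+O(1/E)$, and $d(e_j/\Lambda)/d\tau=O(1/E)$. In this case $\Delta(\tau_-)$ and the quotient $[\Delta(\tau_+)-\Delta(\tau_-)]/L_\nu$ cannot both be small.

If they could, a limit $E\to\infty$ would give linear functions $\xi_j$ with $(\xi_2^2-\xi_1^2)'=0$ at the midpoint of the chord. Also $(c_1\xi_1^2+c_2\xi_2^2)'=0$ there, because $n$ has the same value at both ends. Hence $\xi_1=\xi_2=0$ at the midpoint. At the ends we would then have $aL_\nu^2/4=1$ and $\Delta=(\omega_2^2-\omega_1^2)L_\nu^2/4\ne0$, a contradiction.

The same conclusion holds for $g/c_1c_2$ if $\varepsilon$ is small, since the tilt adds a function of Lipschitz norm $O(\varepsilon)$. As $g/c_1c_2$ is Lipschitz, (3.16) follows, with $C$ independent of $\varepsilon$.

Inserting (3.16) into (3.9) gives
$$\int f''g^2\,d\tau\ge c\int f'\,(g^2+c_1^2c_2^2)\,d\tau .$$
The negative part of $\rho$ is therefore negligible in (3.12). Without the tilt, the only other term is the error $O(\kappa^2)\|g\|^2$. With the tilt we have $c_1c_2\ge c$, so the additional terms $\kappa\,O(\varepsilon+\kappa)T$ are dominated as well. This proves (3.15).

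## IV. Break-up of the tori

*Equidistribution.* At a given level let $q$ be the smallest continued-fraction denominator of $\gamma$ with $q\ge M\sqrt\ell$, and put $Q=q/\sqrt\ell$. Then, uniformly in $\mathcal A$,
$$\kappa Q=\frac{q}{\ell\sqrt\Lambda}\to0 .\tag{4.1}$$
In case (a) this holds because $\ell$ and $q$ are bounded. In case (b), Eq. (2.8) gives $q\le C'+\varepsilon'M^3\ell^{3/2}$ for every $\varepsilon'>0$, with $C'$ depending on $\varepsilon'$. Since $\ell\le\Lambda$, (4.1) follows.

In the variable $x$, any $q$ successive points of the rigid rotation lie within $O(1/Q)$ of a lattice of spacing $\pi/(\omega_1Q)$. Only $O(Q)$ of them come near the window, and each passage displaces the orbit by $O(\kappa)$. By induction and (4.1), the true orbit stays within $o(1)$ of the rigid one during this *block* of $q$ returns. For a function $\varphi$ of bounded variation and bounded support we thus have
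$$\sum_{i<q}\varphi(x_i)=\frac{\omega_1Q}{\pi}\Big[\int\varphi\,dx+O(1/M)+o(1)\Big].\tag{4.2}$$

*A bound on slopes.* Call a tangent vector *rightward* if $d\theta>0$. Define its slope as $dy/dx$ in the scaled variables of its own level, that is,
$$s=\omega_1\ell^{-3/2}\,dJ/d\theta=2\omega_1\,du/d\theta .$$
A *chain* is a finite sequence $v_{i+1}=dF\,v_i$ of rightward vectors based in $\mathcal A$. By (3.15) and $\det dF=1$, raising the slope of a vector with rightward image keeps the image rightward and raises its slope. We may therefore always compare a chain with steeper vectors.

We claim that a chain starting with slope at most $\eta$ has all its slopes at most $2\eta$.

Consider one block, in the scaled variables of its first point. By (3.13) and (3.14), a slope $s=\eta+o(1)$ is changed in one step to at most $s+\kappa\varphi(x)+o(\kappa)$, provided the image is rightward. Here, with all functions evaluated at $y=0$,
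$$\varphi=\begin{cases}-(h_{xx}+2\eta h_{xy}+\eta^2h_{yy}),&D\ge d_0,\\ C,&|D|<d_0,\\0,&D\le-d_0 .\end{cases}$$
In the last case there is no passage and no error term. By (4.1) the resulting upper bound remains $\eta+o(1)$ throughout the block.

Equation (3.6) gives $\int\varphi\,dx\le-c\eta^2+C\sqrt{d_0}$. For small $d_0$ and large $M$, Eq. (4.2) then shows that the final slope is at most $\eta-c\eta^2\kappa Q$.

It remains to convert this slope to the units of the final level. By (3.4), (3.6) and (4.2), the final value of $y$ is $\kappa Q\,[O(1/M)+o(1)]$. The conversion factor is $1+O(y)$, so the slope is still at most $\eta$. Repeating this block by block proves the claim.

Take the supremum of the final slopes of all chains that start with slope at most $\eta$ and end at $z$, allowing chains of a single vector. Let $S(z)$ be the upper semicontinuous envelope of this supremum. Then $\eta\le S\le2\eta$. By comparison and the continuity of $dF$, for $z,Fz\in\mathcal A$,
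$$v\text{ and }dF\,v\text{ rightward},\quad s(v)\le S(z)\quad\Longrightarrow\quad s(dF\,v)\le S(Fz).\tag{4.3}$$

*Fronts and their envelopes.* A *front* is a $\pi$-periodic function $J=\psi(\theta)$ of bounded variation, with graph in $\mathcal A$, such that

- its slope is at most $S$ almost everywhere;
- the singular part of its derivative is nonpositive.

In particular it can jump only downward, and $u$ varies along it by at most $\pi\eta/\omega_1$. Let $G$ be the closure of its graph, $\Gamma$ the closed curve obtained by filling in the jumps, and $\Omega$ the closed region below $\Gamma$.

Suppose $F\Gamma\subset\mathcal A$. Let $\psi^+(\theta)$ and $\psi^-(\theta)$ be the highest and lowest values of $J$ on $F\Gamma$ at the angle $\theta$. We show that
$$\psi^\pm\text{ are fronts, and }G^\pm\subset FG .\tag{4.4}$$
It suffices to treat $\psi^+$, since the reflection $(\theta,J)\to(-\theta,-J)$ exchanges the two cases.

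Let a $C^1$ graph touch $\psi^+$ from above at a point $z'$, with rightward tangent $v'$. Its preimage touches $\Omega$ at $z=F^{-1}z'$, with tangent $v=dF^{-1}v'$, and $\Omega$ lies locally on its right.

Now $\Omega$ contains the downward ray from $z$. Because of the slope bound, it also contains a ray pointing to the lower left. Hence $v$ is either rightward or vertically downward. The second possibility is excluded by (3.15), as $v'$ is rightward.

So $v$ is rightward, and $z=(\theta,\psi(\theta-0))\in G$. Comparison with the front just to the left of $z$ gives $s(v)\le S(z)$. By (4.3), $s(v')\le S(z')$.

We now use an elementary fact. If all $C^1$ graphs touching an upper semicontinuous function from above have derivative at most $p$, then the function minus $p\theta$ is nonincreasing. Otherwise a graph with derivative greater than $p$, turning up steeply at its right end, could be lowered onto it.

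Applied globally, this fact shows that $\psi^+$ has bounded variation and a nonpositive singular part. Applied near its points of continuity, it bounds the slope by $S$. Thus $\psi^+$ is a front.

Finally, every point $(\theta,\psi^+(\theta))$ is a limit of points of contact, as one sees by maximizing $\psi^+(\theta')-A(\theta'-\theta)^2$ and letting $A\to\infty$. This completes the proof of (4.4).

*The area of a fold.* Since $F$ preserves $\oint J\,d\theta$, the quantity $\int(\psi^+-\psi)\,d\theta$ is the area of the points outside $F\Omega$ that lie vertically below points of $F\Omega$. Similarly, $\int(\psi-\psi^-)\,d\theta$ is the area of the points of $F\Omega$ that lie above points outside it. Both are nonnegative.

Call a step *good* if $\Gamma$ meets a rising edge, say at $z_0$. We claim that in a good step, if $\sigma\le c\kappa^2$,
$$\pm\int(\psi^\pm-\psi)\,d\theta\ge c\,\kappa^4\sqrt\ell=c\,\Lambda^{-2}\ell^{-3/2},\tag{4.5}$$
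where $\kappa$ and $\ell$ refer to the level of $z_0$.

Put $Z=(z-z_0)/\kappa^2$. For bounded $Z$ the passage lasts $O(\kappa)$, and $\zeta=\nabla D(z_0)+o(1)$ along it. The true and the free trajectory enter with the same velocity, so (2.6) gives $n_{\max}+\sigma=(D+\sigma)[1+o(1)]$. By (3.2), (3.8) and (3.9), $K$ takes the form
$$Z\mapsto Z+4\sqrt{\max(\nabla D\cdot Z,0)/a}\;\,\mathsf J\nabla D+o(1)+O(\sqrt\sigma/\kappa).\tag{4.6}$$

Suppose $z_0$ lies on the left edge. Let $e_\parallel$ be the unit tangent of the edge with positive components, and $e_\perp$ the unit normal pointing into the window. The leading part of (4.6) fixes all points outside the window. It shifts a point at distance $d$ inside by $-k\sqrt d\,e_\parallel$, where $k$ lies between positive constants.

The wedge $\mathcal W=\{Z_x>0,\ Z_y>3\eta Z_x\}$ lies above $\Gamma$, and $-\mathcal W$ lies below it. For small $\eta$, the vector $e_\parallel$ lies well inside $\mathcal W$. Choose $C_1$ with $e_\perp+C_1e_\parallel\in\mathcal W$. The point $d(e_\perp+C_1e_\parallel)$, which is above $\Gamma$, is mapped to
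$$d\,e_\perp-(k\sqrt d-C_1d)\,e_\parallel .$$
Directly above this image, at distance $O(d)$, there is a point outside the window. For small fixed $d$ it belongs to $-\mathcal W$, because $\sqrt d\gg d$, and it is not moved.

Thus a point from below $\Gamma$ ends up directly above a point from above $\Gamma$. The substitution $Z\to-Z$ gives the same conclusion on the right edge.

The errors in (4.6) are uniformly small. By the degree argument for continuous maps, the images under $K$ of small discs around the two points still contain discs of fixed radius, one directly above the other. An area of order one in $Z$ is an area of order $\kappa^4\sqrt\ell$ in $(\theta,J)$. This proves (4.5).

*Frequency of good steps.* Consider any sequence of fronts $\psi_{i+1}=\psi_i^\pm$. Each $\Gamma_i$ encircles the cylinder and so meets both edges. In case (a) one edge is rising throughout $\mathcal A$, and every step is good.

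In case (b) let $q_*$ be the block length at the level $c_*$. By (4.1), $q_*\le CE^{3/2}$. If step $i$ is not good, $\Gamma_i$ meets the left edge above $c_*+m_0$ and the right edge below $c_*-m_0$. Since a front cannot jump upward, $G_i$ contains a point at the level $c_*$.

By (4.4), the $q_*$ preimages of this point lie on the preceding fronts, and they stay at levels $c_*+o(1)$. By (4.2), at least $cq_*E^{-1/2}$ of them lie in a unit interval of $x$ just to the left of the window. From such a point the front can rise by only $O(\eta)$ in $c_1$ before it crosses the left edge. For small $\eta$ the crossing is below $c_*+m_0$, so the corresponding step is good.

Among any $2q_*$ consecutive steps, therefore, either the last $q_*$ are all good, or this argument applies to one of them. In both cases at least a fraction $cE^{-1/2}$ of the steps is good.

*Proof of Theorem 1.* Let $\bar u_i$ be the value of $u$ at the mean height $\pi^{-1}\int\psi_i\,d\theta$. All points of the front have $|u-\bar u_i|\le\pi\eta/\omega_1$. Since one return changes $u$ by $o(1)$, we also have $|\bar u_{i+1}-\bar u_i|\le2\pi\eta/\omega_1$.

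Start from a horizontal front with $u\in\mathcal I$. For $(k-1)N\le i<kN$ choose
$$\psi_{i+1}=\psi_i^+\quad\text{if }\bar u_i<u_k,\qquad\psi_{i+1}=\psi_i^-\quad\text{otherwise}.$$
The mean moves monotonically toward its target. Once it has reached or crossed the target, it stays within $2\pi\eta/\omega_1$ of it. Taking $3\pi\eta/\omega_1\le\delta/4$ keeps all fronts and their images inside $\mathcal A$.

In case (a), $\ell$ is bounded and $\kappa^2\ge c/E$. Each step moves the mean height by at least $cE^{-2}$, and the distance to be covered is $O(1)$. So $CE^2$ steps suffice.

In case (b), $\kappa^2\ge cE^{-2}$, and each good step moves the mean height by at least $cE^{-7/2}$. The average progress per step is at least $cE^{-4}$, and the distance is at most $\Lambda$. So $CE^5$ steps suffice.

In either case $|u-u_k|\le\delta/4$ on all of $G_{kN}$. By (4.4), every point of a late front is the endpoint of a true orbit through all the earlier $G_i$. Letting the initial and final times tend to $\mp\infty$ and extracting a convergent subsequence gives the required orbit. The constants do not depend on $\sigma$, so a further limit $\sigma\to0$ gives the result for the Thomas–Fermi profile.

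Finally, let each $u_k$ in case (a) take either of the values $\delta$ and $1-\delta$. A compact invariant set of $F^N$ then maps continuously onto the full shift on two symbols, so $F$ has entropy at least $(\ln2)/N$. The return times are bounded, and the flow has entropy at least $c/E^2$. ∎

## V. Surviving tori

To prove Theorem 2, let $j'$ denote the other oscillator, which now carries almost all the energy. We use its turning points as the section and put
$$J=e_j,\qquad\phi=\theta_j-\frac{\omega_j}{\omega_{j'}}\theta_{j'},\qquad\tau=\sqrt\Lambda\,\theta_{j'},\qquad\epsilon=\frac{\omega_j}{\omega_{j'}\sqrt\Lambda}.$$
The same reduction as in (3.2) gives $d(\phi,J)/d\tau=\epsilon\,\mathsf J\nabla V$, with $V=W(n)$ and
$$n=1-J\sin^2(\phi+\epsilon\tau)-(\Lambda-J-V)\sin^2(\tau/\sqrt\Lambda).$$
The return map is therefore the rotation by $\alpha=\pi\omega_j/\omega_{j'}$ composed with
$$\mathrm{id}+\epsilon\,\mathsf J\nabla h+o(\epsilon),\qquad h=2\int f(1-J\sin^2\phi-\tau^2)\,d\tau .\tag{5.1}$$

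This expansion holds in every $C^k$ norm on $J_1\le J\le J_2$. In case (b) that follows from smooth dependence on parameters.

In case (a), $J_2<1$ implies that every trajectory crosses the surface with $|dn/d\tau|\ge c$. Near the surface we use $n$ as the independent variable. The profile then enters only through the bounded functions $W(n)$ and $W'(n)$ of that variable, so all derivatives with respect to initial data are bounded independently of $\sigma$. We may thus replace $h$ by its Thomas–Fermi value $\tfrac83(1-J\sin^2\phi)^{3/2}$.

In both cases the average $\bar h(J)$ over $\phi$ has $\bar h''>0$. Indeed $h_{JJ}=2\sin^4\phi\int f''d\tau$ is nonnegative, and it is positive for small $\phi\ne0$.

We now average as in Ortega's treatment of irrational rotations [14]. Approximate $h-\bar h$ in $C^{k+1}$ by a trigonometric polynomial in $\phi$ of zero mean. Since $\alpha/\pi$ is irrational, this polynomial equals $Y(\phi+\alpha,J)-Y(\phi,J)$ for a smooth $Y$. The canonical transformation generated by $\epsilon Y$, taken with the appropriate sign, removes it to first order. The map becomes
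$$\phi'=\phi+\alpha+\epsilon\,[\bar h'(J)+R_1],\qquad J'=J+\epsilon R_2,\tag{5.2}$$
where $R_1,R_2$ can be made arbitrarily small in $C^k$ for large $E$.

Moser's small twist theorem [15] applies to a map of the form (5.2) with $\bar h''>0$ under which every closed curve around the annulus meets its image. It states that an invariant curve around the annulus exists if $R_1,R_2$ are sufficiently small in a fixed $C^k$ norm, with a bound independent of $\epsilon$. The intersection property follows here from the invariance of $\oint J\,d\phi$. Applying the theorem in a slightly smaller annulus gives the required torus. ∎

## VI. Conclusion

For a Thomas–Fermi condensate and almost every anisotropy, the two theorems locate the border of confinement at large energy. In ordinary units it lies at
$$\min(E_1,E_2)=\mu ,$$
where $E_1,E_2$ are the oscillator energies. Below any fixed fraction of this value, the motion is held near an axis for all times. Above any fixed multiple larger than one, no torus separates the two ends of the region, which covers all but a fraction $O(\mu/E)$ of the section.

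The threshold agrees with the lower border of the chaotic band observed in Ref. [5], and the break-up proposed there is now proved. In addition, the broken tori allow an almost complete exchange of energy between the axes, in any order and in polynomial time. The confinement by tori described in Ref. [4] therefore fails asymptotically at vanishing axial angular momentum.

The limits of a sharp surface and of large energy do not commute. A layer of relative thickness $\sigma$ permits transport near the axes for $E_0\le E/\mu\le c/\sigma$, and across the whole shell for $E_0\le E/\mu\le c/\sqrt\sigma$. For fixed $\sigma$ and $E\to\infty$, tori return in every bounded range of transverse energies. The proofs use only (2.5) and the boundedness of $W$, so they apply equally to the Hartree–Fock Hamiltonian, for which $W=2f$.

We have not estimated $E_0$, and the exponents $2$ and $5$ are not claimed to be optimal. The theorems establish the existence of transferring trajectories but say nothing about their measure, and they do not exclude islands around resonances. Rational frequency ratios, nonzero axial angular momentum, and the exact Gross–Pitaevskii profile in place of (2.2) are not covered.
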